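\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bF}{\mathbf F}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\HM}{\operatorname{HM}}
\newcommand{\Hs}{\mathrm H}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Homological Abbondandolo Conjecture]{The Homological Abbondandolo Conjecture for Hamiltonian Diffeomorphisms Linear at Infinity}
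\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Hamiltonian diffeomorphisms of $\R^{2n}$ generated by a non-degenerate quadratic form plus a remainder that tends to zero at infinity. If the linear part is hyperbolic, the remainder need only have sublinear gradient. We prove that there are infinitely many periodic points as soon as the local Floer homology groups of the fixed points have total rank at least two. No twist is assumed, and the fixed points may be degenerate. For maps that are linear outside a compact set, or hyperbolic at infinity, rational rank at least two forces at least $cp$ simple orbits of every large prime period $p$. The main ingredient is a bound on the boundary depth of the iterates that does not depend on the order of iteration.
\end{abstract}

\maketitle

\section{Introduction}

In the Poincar\'e--Birkhoff theorem, periodic points are forced by a difference between two rotation numbers. For an asymptotically linear Hamiltonian system on $\R^{2n}$, the corresponding \emph{twist condition} is that the mean index of some fixed point differs from the mean index at infinity.

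A homologically nontrivial twist fixed point is known to force infinitely many periodic points in three situations. G\"urel \cite{Gu} treated compactly supported perturbations of a class of hyperbolic quadratic forms. Masci \cite{Ma} treated rapidly decaying perturbations of unitary maps. Li \cite{Li} treated compactly supported perturbations of arbitrary non-degenerate quadratic forms.

All three papers are steps towards a conjecture in which no twist appears. A system that is non-degenerate at infinity always has a fixed point \cite{CZ}, and Abbondandolo \cite[p.~130]{Ab} conjectured that a second one forces infinitely many periodic points. This is the analogue on $\R^{2n}$ of the Hofer--Zehnder conjecture \cite[p.~263]{HZ}. Some condition on the fixed points is necessary: one can add homologically trivial fixed points to a planar saddle without creating infinitely many periodic points \cite[\S1.2]{Gu}. Masci \cite{Ma}, following Shelukhin \cite{Sh}, formulated the \emph{homological version} of the conjecture, in which each fixed point is counted with the rank of its local Floer homology. We prove this version in every dimension, under any of the three conditions at infinity listed below.

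\subsection*{Main Results}

Throughout, $H\in C^\infty(S^1\times\R^{2n})$ has the form
\[
 H_t(z)=Q_t(z)+h_t(z),
\]
where $Q_t$ is a quadratic form, $h$ has bounded Hessian, and $\nabla h_t(z)=o(|z|)$ uniformly in $t$. We put $\phi=\phi^1_H$ and $A=\phi^1_Q$. We always assume that $Q$ is \emph{non-degenerate}, that is, $\det(A-I)\ne0$. The conditions at infinity are the following.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} The function $h$ is bounded, and for every $r>0$
\[
 \int_0^1\sup_{|y|\le r}\bigl|h_t\bigl(\phi^t_Q(z+y)\bigr)\bigr|\,dt\longrightarrow0\qquad\text{as }|z|\to\infty .
\]
\item\label{A2} The matrix $A$ has no eigenvalue on the unit circle.
\item\label{A3} The matrix $A$ is unitary, and $|z|\,|\nabla h_t(z)|\to0$ uniformly as $|z|\to\infty$.
\end{enumerate}
Condition \ref{A1} holds for every $Q$ if $h$ tends to zero at infinity, and in particular if $h$ has compact support. Condition \ref{A2} puts no further restriction on $h$.

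If $\Fix(\phi)$ is finite and $\F$ is a field, set
\[
 \cN(\phi;\F)=\sum_{x\in\Fix(\phi)}\dim\HF^{\rm loc}_*(H,x;\F).
\]
A fixed point is \emph{homologically nontrivial} if its term in this sum is nonzero. This is the case if it is non-degenerate, or more generally if its fixed point index is nonzero. A $k$-periodic point is \emph{simple} if its minimal period is $k$.

\begin{thm}\label{theo1}
Assume that $\Fix(\phi)$ is finite and that $\cN(\phi;\F)\ge2$ for some field $\F$. If \ref{A1} or \ref{A2} holds, then $\phi$ has a simple $p$-periodic point for every sufficiently large prime $p$. If \ref{A3} holds, then it has one for infinitely many primes $p$.

The same conclusions hold if the assumption $\cN(\phi;\F)\ge2$ is replaced by the existence of a twist fixed point that is homologically nontrivial over $\Z/2$.
\end{thm}

Thus two isolated homologically nontrivial fixed points force infinitely many periodic points. The theorem contains both main theorems of \cite{Li}, with ``arbitrarily large primes'' improved to ``all large primes''. Earlier results without a twist condition concern low dimensions: $n=1$ in \cite{Ab,Gu,Li}, and $n=2$ in \cite{Gu,Li} for non-degenerate $\phi$ and certain spectra of $A$.

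Theorem \ref{theo1} applies to second order systems
\begin{equation}\label{eq:second}
 u''+B(t)u+\nabla_uW(t,u)=0,
\end{equation}
where $B(t)$ is symmetric, the linear equation has no nonzero one-periodic solution, and $W$ has bounded Hessian and tends to zero uniformly as $|u|\to\infty$. Here $h=W$ does not decay in phase space. However, a nonzero solution of the linear equation has only finitely many zeros in $[0,1]$, so \ref{A1} follows by dominated convergence.

The second theorem locates the orbits and counts them. The \emph{mean action} of a $k$-periodic orbit is its action divided by $k$.

\begin{thm}\label{theo2}
Assume that $h$ has compact support or that \ref{A2} holds. Assume also that $\Fix(\phi)$ is finite and $\cN(\phi;\Q)\ge2$. Then there are actions $a<b$ of fixed points, and constants $C,c>0$, such that for every sufficiently large prime $p$:
\begin{itemize}
\item every closed subinterval of $(a,b)$ of length $C/p$ contains the mean action of a simple $p$-periodic orbit;
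\item in particular, there are at least $cp$ geometrically distinct simple $p$-periodic orbits.
\end{itemize}
Under \ref{A1} the first assertion holds with $C/p$ replaced by a sequence tending to zero.
\end{thm}

The order $1/p$ is optimal. Take a pendulum with small frequency on $|q|\le\pi$, and continue its potential to a repelling one that is quadratic at infinity. This system satisfies \ref{A2} and has three non-degenerate fixed points. Its $p$-periodic orbits have only $O(p)$ different actions.

Both theorems come from one estimate. Call $k\ge1$ \emph{admissible} if $\det(A^k-I)\neq0$. Let $F_k$ be the discrete action functional of $\phi^k$ (Section \ref{ss:discrete}). Let $\beta(F_k)$ be its boundary depth, that is, the supremum of the lengths of the finite bars in its barcode (Section \ref{ss:filtered}).

\begin{thm}\label{theo3}
There is a constant $C_A$, depending only on $A$, with the following property. If $h_t\circ\phi_Q^t$ vanishes outside the ball $B_R$ for $t\in[0,1]$, then
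\[
 \beta(F_k)\le C_AR^2
\]
for every admissible $k$ and every coefficient field.
\end{thm}

For a compactly supported Hamiltonian, the boundary depth is controlled by the displacement energy of the support \cite{Us}. This does not apply here, because $\phi^k$ differs from $A^k$ on a set that in general grows with $k$.

We argue as follows. The functional $F_k$ is a sum of local terms along a circle of length $k$. Take three independent copies of it, and permute the copies cyclically over the arc $[0,s]$ only. This affects the action only at the two ends of the arc. As $s$ goes once around the circle, we obtain a homotopy from the identity to the full cyclic permutation, and we can arrange that it raises the action by a bounded amount. By the K\"unneth formula, such a homotopy excludes long bars.

Deforming an iterated loop one piece at a time goes back to Bangert and Klingenberg \cite{BK}. We use three copies because a $3$-cycle, unlike a transposition, lies in the special orthogonal group; this device is familiar from stable homotopy theory. Combining a bound on the boundary depth with Smith theory is Shelukhin's strategy for the Hofer--Zehnder conjecture \cite{Sh}, carried out with generating functions by Allais \cite{Al}. In \cite{Sh} the bound comes from semisimplicity of quantum homology. For maps of the disc, an interval in the closure of the mean action spectrum was obtained from Smith theory in \cite{ACPS}. Adjusting the linear map at infinity along a non-degenerate path is an idea taken from \cite{Ma,Li}.

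We do not prove the homological conjecture when $A$ has eigenvalues on the unit circle and $h$ is only known to have sublinear gradient.

\subsection*{Structure of the Paper}

Section \ref{sec:prelim} collects the Morse theory and the linear algebra that we need. In Section \ref{sec:construction} we define the discrete action and construct the homotopy of three copies. The theorems are proved in Section \ref{sec:proofs}. Appendix \ref{app} contains an estimate for polynomials that handles the Jordan blocks of $A$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}

We follow the sign conventions of \cite{Li}. On $V=\R^{2n}$ we have $\omega(u,v)=-J_0u\cdot v$ and $X_H=-J_0\nabla H$, so that $dH(\xi)=\omega(\xi,X_H)$. The action of a path $x$ is
\[
 \int\Bigl(\tfrac12\omega(x,\dot x)-H_t(x)\Bigr)dt .
\]
For $Y\in\mathfrak{sp}(V)$ we put $q_Y(u)=\frac12\omega(Yu,u)$. This quadratic form is invariant under every symplectic matrix that commutes with $Y$. We fix a smooth function $\zeta\colon V\to[0,1]$ equal to $1$ on $B_1$ and to $0$ outside $B_2$.

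\subsection{Filtered homology and boundary depth}\label{ss:filtered}

Let $E$ be a finite-dimensional Euclidean space. A smooth function $F\colon E\to\R$ is \emph{quadratic at infinity} if $F=\cQ+b$, where $\cQ$ is a non-degenerate quadratic form and $\nabla b$ is bounded. Then $|\nabla F|\to\infty$ at infinity, so the critical set is compact and the usual deformation lemmas hold.

Write $F^a=\{F<a\}$ for $a\in\R\cup\{\infty\}$. With coefficients in a field $\F$, set
\[
 \HM^a(F)=\Hs_*(F^a,F^{-\mu}),\qquad K^a(F)=\ker\bigl(\HM^a(F)\to\HM^\infty(F)\bigr).
\]
Here $-\mu$ is any number below $a$ and below all critical values; its choice is immaterial. The \emph{boundary depth} \cite{Us} is
\[
 \beta(F)=\inf\bigl\{\beta\ge0:\ K^a(F)\to\HM^{a+\beta}(F)\text{ is zero for all }a\in\R\bigr\}.
\]
If $\Theta$ is a homeomorphism of $E$, then comparing sublevel sets gives
\begin{equation}\label{eq:stab}
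 |F'\circ\Theta-F|\le\epsilon\quad\Longrightarrow\quad \HM^\infty(F')\cong\HM^\infty(F),\quad|\beta(F')-\beta(F)|\le2\epsilon .
\end{equation}
By the next lemma, a deformation need only be estimated at critical points.

\begin{lemma}\label{le:transport}
Let $F_{s,\lambda}\colon E\to\R$ be defined for $s$ in a compact interval and $\lambda\in[0,\Lambda]$. Assume that it is smooth in $(\lambda,z)$, with all these derivatives continuous in $(s,\lambda,z)$, and that for some $\epsilon>0$
\begin{equation}\label{eq:growth}
 |\nabla F_{s,\lambda}(z)|\ge\epsilon|z|-\epsilon^{-1},\qquad|\partial_\lambda F_{s,\lambda}(z)|\le\epsilon^{-1}(1+|z|^2).
\end{equation}
Let $c$ be a smooth positive function such that $|\partial_\lambda F_{s,\lambda}|\le c(\lambda)$ at all critical points of $F_{s,\lambda}$. Then there are diffeomorphisms $\Theta_s$ of $E$, depending continuously on $s$ together with their inverses, such that
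\[
 |F_{s,\Lambda}\circ\Theta_s-F_{s,0}|\le3\int_0^\Lambda c(\lambda)\,d\lambda .
\]
Moreover, $\Theta_s=\id$ for every $s$ for which $F_{s,\lambda}$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
Choose a smooth $\eta\colon\R\to[0,1]$ equal to $0$ on $[-2,2]$ and to $1$ outside $[-3,3]$. The vector field
\[
 -\eta\Bigl(\frac{\partial_\lambda F}{c(\lambda)}\Bigr)\,\partial_\lambda F\,\frac{\nabla F}{|\nabla F|^2}
\]
vanishes near the critical points, and it has linear growth by \eqref{eq:growth}. So its flow in $\lambda$ exists on $[0,\Lambda]$. Along this flow the derivative of $F_{s,\lambda}$ is $(1-\eta)\partial_\lambda F$, which is at most $3c(\lambda)$ in absolute value. Let $\Theta_s$ be the time-$\Lambda$ map.
\end{proof}

The number $\epsilon$ does not enter the conclusion. In our applications, \eqref{eq:growth} holds because the quadratic parts form a compact family of non-degenerate forms and the remainders have uniformly bounded gradients. Applying the lemma to $\cQ+\lambda b$ shows that
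\begin{equation}\label{eq:total}
 \dim\HM^\infty(F)=1 .
\end{equation}

If $F$ has finitely many critical points, let $\cN(F)$ be the sum of the dimensions of their critical groups (local Morse homology groups) over $\F$.

\begin{lemma}\label{le:bar}
If $\cN(F)\ge2$, then there are consecutive critical values $a<b$ such that $K^t(F)\ne0$ for all $t\in(a,b)$. In particular, $\beta(F)\ge b-a$.
\end{lemma}

\begin{proof}
Suppose that $K^t(F)=0$ for all regular values $t$. Then all maps $\HM^t\to\HM^{t'}$ between regular levels are injective. The exact sequences of triples give $\cN(F)=\dim\HM^\infty(F)=1$, a contradiction. So $K^t(F)\ne0$ for some regular $t$, which necessarily lies between two critical values. The maps $\HM^t\to\HM^{t'}$ are isomorphisms within an interval of regular values, and the lemma follows.
\end{proof}

\begin{lemma}\label{le:smith}
Let $p$ be a prime, and let $\Z/p$ act orthogonally on $E$, preserving $\cQ$ and $F$. Let $F_0$ be the restriction of $F$ to the fixed subspace. For every regular value $t$ of $F$,
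\[
 \dim K^t(F;\F_p)\ge\dim K^t(F_0;\Q).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:total} and the exact sequence of the triple $(E,F^t,F^{-\mu})$,
\begin{equation}\label{eq:count}
 \dim\Hs_*(F^t,F^{-\mu})+\dim\Hs_*(E,F^t)=1+2\dim K^t(F),
\end{equation}
and likewise for $F_0$. Critical points of $F_0$ are critical for $F$, so $t$ and $-\mu$ are regular for both functions. We may therefore use closed sublevel sets, which are smooth $\Z/p$-manifolds with boundary and can be triangulated equivariantly. The integral homology of the pairs in \eqref{eq:count} is finitely generated, since the critical sets are compact.

The Smith inequality \cite[Ch.~III]{Br} says that the total $\F_p$-Betti number of a finite-dimensional simplicial $\Z/p$-pair is at least that of its fixed pair. By universal coefficients, the latter is at least the total rational Betti number of the fixed pair. Apply this to both terms on the left of \eqref{eq:count}.
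\end{proof}

We come to the criterion for bounded depth. On $E^3$ put
\[
 F^{(3)}(z^1,z^2,z^3)=F(z^1)+F(z^2)+F(z^3),\qquad\sigma(z^1,z^2,z^3)=(z^3,z^1,z^2).
\]

\begin{lemma}\label{le:cyclic}
Let $F$ be quadratic at infinity. Suppose that there is a homotopy $\Phi_s\colon E^3\to E^3$ from $\id$ to $\sigma$ with $F^{(3)}\circ\Phi_s\le F^{(3)}+C$ for all $s$. Then $\beta(F)\le C$ over every field.
\end{lemma}

\begin{proof}
Let $c$ be the infimum of the levels $a$ for which $\HM^a(F)\to\HM^\infty(F)$ is nonzero, and fix $\epsilon>0$. Choose a homogeneous class $e\in\HM^{c+\epsilon}(F)$ with nonzero image in $\HM^\infty(F)$. By exactness, its image $\bar e$ in $\Hs_*(E,F^{c-\epsilon})$ is nonzero.

Let $y\in K^a(F)$ be homogeneous, put $a'=a+C+4\epsilon$, and let $y'$ be the image of $y$ in $\HM^{a'}(F)$. We must show that $y'=0$. Consider the open subsets of $E^3$
\begin{gather*}
 W=\{F(z^2)<c-\epsilon\}\cup\{F(z^3)<c-\epsilon\},\\
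 P=\{F(z^1)<a'\}\cup W,\qquad P_0=\{F(z^1)<-\mu\}\cup W .
\end{gather*}
By excision and the K\"unneth formula,
\begin{equation}\label{eq:kunneth}
 \Hs_*(P,P_0)=\HM^{a'}(F)\otimes\Hs_*(E,F^{c-\epsilon})\otimes\Hs_*(E,F^{c-\epsilon}).
\end{equation}
Put $t=a+2c+2\epsilon$. Since $t+C=a'+2(c-\epsilon)$, the set $P$ contains $\{F^{(3)}<t+C\}$. The set $P_0$ contains all sufficiently low sublevel sets of $F^{(3)}$.

The classes $y\times e\times e$ and $\sigma_*(y\times e\times e)=\pm\, e\times y\times e$ belong to $\HM^t(F^{(3)})$. The homotopy makes them equal in $\HM^{t+C}(F^{(3)})$, so they have the same image in \eqref{eq:kunneth}. The image of the first is $y'\otimes\bar e\otimes\bar e$.

The image of the second is zero. Indeed, if $a\le c-\epsilon$, it is represented by a chain in $W$. Otherwise $a'>c+\epsilon$, and it is a tensor product whose middle factor is the image of $y$ in $\Hs_*(E,F^{c-\epsilon})$. That factor vanishes because $y\in K^a(F)$. Hence $y'=0$.
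\end{proof}

\subsection{Exponential representation of symplectic matrices}\label{ss:exp}

Let $E_\lambda\subset V\otimes\C$ be the generalized eigenspaces of $A$. Recall that $\omega(E_\lambda,E_{\lambda'})=0$ unless $\lambda\lambda'=1$. Write $V=V_c\oplus V_u\oplus V_s$ according to whether $|\lambda|=1$, $|\lambda|>1$ or $|\lambda|<1$.

Let $N\in\mathfrak{sp}(V)$ be the nilpotent logarithm of the unipotent part of $A$, and define
\[
 U=\lambda/|\lambda|,\qquad M=\log|\lambda|+N\qquad\text{on }E_\lambda .
\]
Then $U\in\Sp(V)$ and $M\in\mathfrak{sp}(V)$ are real, they commute, and $A=Ue^M$.

In each $E_\lambda$ choose a basis made of Jordan chains $v,Nv,\dots,N^dv$, with $N^{d+1}v=0$. The span of one chain is called a \emph{block}. Let $\|\cdot\|$ be the Hermitian norm for which the resulting basis of $V\otimes\C$ is orthonormal.

Let $k$ be admissible. For an eigenvalue with $|\lambda|=1$, write $\lambda^k=e^{i\alpha}$ with $0<\alpha<2\pi$, and let $Y$ act on $E_\lambda$ as $i(\pi-\alpha)$. Put $Y=0$ on $V_u\oplus V_s$. Replacing $\lambda$ by $\bar\lambda=\lambda^{-1}$ changes the sign of $\pi-\alpha$, so $Y$ is a real element of $\mathfrak{sp}(V)$. It commutes with $U$ and $M$, and $\|Y\|\le\pi$. The maps $U$ and $e^{\kappa Y}$ act on each block by scalars of modulus one. By construction,
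\begin{equation}\label{eq:Y}
 U^ke^Y=-I\ \text{ on }V_c,\qquad\det\bigl(A^ke^{\kappa Y+\tau M}-I\bigr)\ne0\quad(0\le\kappa\le1,\ \tau\ge0).
\end{equation}

\begin{lemma}\label{le:energy}
There is a constant $C$, depending only on $A$, such that
\[
 |q_M(x)|\le\frac{C}{(1+t)^2}\bigl(\|x\|^2+\|e^{tM}x\|^2\bigr)\qquad\text{for all }x\in V,\ t\ge0 .
\]
\end{lemma}

\begin{proof}
We have $q_M(x)=q_N(x_c)+\omega(Mx_u,x_s)$. The second term satisfies the estimate because $\|x_u\|\le Ce^{-\epsilon t}\|e^{tM}x\|$ for some $\epsilon>0$.

For the first term, give $V_c\times V_c$ the form $\Omega=(-\omega)\oplus\omega$. Let $\Pi(t)$ be the orthogonal projection onto the graph of $e^{tN}$, which is Lagrangian. The entries of $\Pi(t)$ are bounded rational functions of $t$, so $\dot\Pi(t)=O((1+t)^{-2})$. The curve $\xi(t)=(x_c,e^{tN}x_c)$ satisfies $\xi=\Pi\xi$, hence $\dot\xi=\dot\Pi\xi+\Pi\dot\xi$. Therefore
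\[
 2q_N(x_c)=\Omega(\dot\xi,\xi)=\Omega(\dot\Pi\xi,\xi).\qedhere
\]
\end{proof}

\section{Construction and Properties of the Functions}\label{sec:construction}

\subsection{The discrete action}\label{ss:discrete}

We use a version of Chaperon's broken trajectories \cite{Ch} in which arbitrary linear symplectic maps are allowed as steps. Let $m$ be even, let $A_1,\dots,A_m\in\Sp(V)$, and let $f_1,\dots,f_m$ be smooth functions on $V$ with bounded gradients. Indices are taken modulo $m$. For $z=(z_i)\in V^m$ put
\begin{equation}\label{eq:F}
 u_i=A_iz_{i-1},\qquad w_i=\frac{u_i+z_i}2,\qquad F(z)=\sum_{i=1}^m\Bigl(\tfrac12\omega(u_i,z_i)-f_i(w_i)\Bigr).
\end{equation}

\begin{lemma}\label{le:F}
Suppose that $1$ is not an eigenvalue of $A_m\cdots A_1$.
\begin{enumerate}
\item The function $F$ is quadratic at infinity, and $z$ is a critical point if and only if
\begin{equation}\label{eq:crit}
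 z_i-u_i=X_{f_i}(w_i)\qquad\text{for all }i .
\end{equation}
\item Let the $A_i$ depend on a parameter $\lambda$, with $\partial_\lambda A_i=Y_iA_i$. Then at a critical point $\partial_\lambda F=\sum_iq_{Y_i}(u_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w=(u+z)/2$ we have the identity
\begin{equation}\label{eq:identity}
 d\bigl(\tfrac12\omega(u,z)\bigr)=\omega(dw,z-u)+\tfrac12\omega(du,u)-\tfrac12\omega(dz,z).
\end{equation}
Since the $A_i$ are symplectic, the last two terms cancel in the sum over $i$. Thus
\[
 dF=\sum_i\omega\bigl(dw_i,\,z_i-u_i-X_{f_i}(w_i)\bigr).
\]
The linear map $z\mapsto w$ is invertible: $w=0$ gives $z_i=-A_iz_{i-1}$, hence $z_m=A_m\cdots A_1z_m$ because $m$ is even. This proves \eqref{eq:crit}. For $f_i=0$ the only solution of \eqref{eq:crit} is zero, so the quadratic part of $F$ is non-degenerate.

For (2), the derivative of the $i$-th term is
\[
 \tfrac12\omega(Y_iu_i,z_i)-\tfrac12\omega\bigl(Y_iu_i,X_{f_i}(w_i)\bigr),
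\]
which equals $q_{Y_i}(u_i)$ by \eqref{eq:crit}.
\end{proof}

Now let $H=Q+h$ with $\nabla h$ bounded. For $t\in[0,1]$ write $\phi^t_H=\phi^t_Q\circ\psi^t$, where $\psi^t$ is generated by $g_t=h_t\circ\phi^t_Q$. A path $y(t)$ has the same action for $g$ as the path $\phi^t_Qy(t)$ has for $H$.

Divide $[0,1]$ into an even number $L$ of equal intervals $I_i$, and let $\chi_i$ be the flow map of $g$ over $I_i$. Since the Hessian of $g$ is bounded, we can fix $L$ so large that $|D\chi_i-I|\le\frac12$ everywhere. Then $u\mapsto w=\frac12(u+\chi_i(u))$ is a diffeomorphism of $V$. Let $y$ be the trajectory from $u$ to $z=\chi_i(u)$, let $S_i(u)$ be its action, and define
\begin{equation}\label{eq:f}
 f_i(w)=\tfrac12\omega(u,z)-S_i(u)=\int_{I_i}\Bigl(g_t(y)-\tfrac12\omega(y-u,\dot y)\Bigr)dt .
\end{equation}
The first variation formula reads $dS_i=\frac12\omega(du,u)-\frac12\omega(dz,z)$. With \eqref{eq:identity} it gives $X_{f_i}(w)=z-u$. In particular $\nabla f_i$ is bounded, and \eqref{eq:crit} is equivalent to $z_i=\chi_i(u_i)$.

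For admissible $k$, let $F_k$ be the function \eqref{eq:F} with the $f_i$ repeated $L$-periodically and with
\begin{equation}\label{eq:Ai}
 m=kL,\qquad A_i=A\ \text{ if }i\equiv1 \bmod L,\qquad A_i=I\ \text{ otherwise}.
\end{equation}
The map $z\mapsto u_1$ is a bijection from the critical points of $F_k$ to $\Fix(\phi^k)$, and the critical value is the action of the orbit. Shifting the indices by $L$ generates an orthogonal $\Z/k$-action that preserves $F_k$. Its fixed subspace $\Delta$ is a copy of $V^L$, and
\begin{equation}\label{eq:diag}
 F_k|_\Delta=kF_1 .
\end{equation}

Up to a shift of degree, the critical group of $F_1$ at an isolated critical point is the local Floer homology of the corresponding fixed point. This is the standard description of local Floer homology by generating functions; see \cite{Gi,GG}, and \cite{HHM} for discrete action functionals. We use it only to rewrite our hypothesis, as $\cN(\phi;\F)=\cN(F_1)$.

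The following is the discrete form of the persistence theorem of Ginzburg and G\"urel \cite{GG}; compare \cite{HHM}.

\begin{lemma}\label{le:persist}
Suppose that $\Fix(\phi)$ is finite. If $p$ is a sufficiently large prime and $\Fix(\phi^p)=\Fix(\phi)$, then $\cN(F_p)=\cN(F_1)$.
\end{lemma}

\begin{proof}
For large $p$ we have $\ker(D\phi(x)^p-I)=\ker(D\phi(x)-I)$ at every fixed point $x$. Linearizing \eqref{eq:crit}, we see that the kernel of the Hessian of $F_p$ at each critical point lies in $\Delta$. By symmetry, $\nabla F_p$ is tangent to $\Delta$ along $\Delta$, and the Hessian preserves the splitting $\Delta\oplus\Delta^\perp$. The Morse lemma with parameters then writes $F_p$ locally as the sum of $pF_1$ and a non-degenerate quadratic form on $\Delta^\perp$. So the critical groups agree up to a shift.
\end{proof}

The rest of this section proves the following statement. The functions $f_i$ in it need not be periodic in $i$, and they need not generate diffeomorphisms.

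\begin{prop}\label{prop:depth}
Let $k$ be admissible, let $L$ be even, and let $m$ and $A_i$ be as in \eqref{eq:Ai}. Let $f_1,\dots,f_m$ be smooth functions that vanish outside $B_R$ and satisfy $|\nabla f_i|\le2R$. Then the function \eqref{eq:F} satisfies $\beta(F)\le C_AR^2$ over every field, where $C_A$ depends only on $A$.
\end{prop}

Replacing $F(z)$ by $R^{-2}F(Rz)$, we assume that $R=1$. Then $|f_i|\le2$. Until the end of this section, $C$ denotes constants that depend only on $A$.

\subsection{Inserting two long linear intervals}

We shall permute three copies of $F$ between the positions $0$ and $s\in[0,m]$. If $A$ has Jordan blocks, an orbit can be far from the origin at these positions. To control the cost of the permutation, we first insert a long piece of the linear flow $e^{tM}$ at both of them.

For $s\in[j-1,j]$, where $1\le j\le m$, define
\[
 \delta_j(s)=j-s,\qquad\delta_{j+1}(s)=s-j+1,\qquad\delta_i(s)=0\ \text{ for the other }i\in\Z/m .
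\]
For $1\le i\le m$, define
\[
 c_i(s)=\min\bigl\{1,\operatorname{dist}(s,[i-1,i])\bigr\}.
\]
These functions are continuous on $[0,m]$. The weights $\delta_i(0)=\delta_i(m)$ equal $1$ for $i=1$ and $0$ otherwise. From now on, $j$ denotes an index with $s\in[j-1,j]$, so that $c_j(s)=0$.

For $\kappa\in[0,1]$ and $\tau\ge0$, let $F_{s,\kappa,\tau}$ be the function \eqref{eq:F} built from the functions $c_i(s)f_i$ and the matrices
\[
 A_i(s,\kappa,\tau)=A_i\exp\Bigl(\delta_i(0)(\kappa Y+\tau M)+\delta_i(s)\,\tau M\Bigr).
\]
All these matrices commute. Their product is $A^ke^{\kappa Y+2\tau M}$, so Lemma \ref{le:F} applies by \eqref{eq:Y}. At most three of the $c_i(s)$ differ from $1$, and hence
\begin{equation}\label{eq:cut}
 |F_{s,0,0}-F|\le6 .
\end{equation}

We say that a critical point \emph{jumps at $i$} if $z_i\neq u_i$. By \eqref{eq:crit}, there is no jump at $j$, and
\begin{equation}\label{eq:jump}
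 \text{a jump at $i$ implies }|u_i|\le2\text{ and }|z_i|\le2 .
\end{equation}

\begin{lemma}\label{le:single}
At every critical point of $F_{s,\kappa,\tau}$,
\[
 |\partial_\kappa F_{s,\kappa,\tau}|\le C,\qquad|\partial_\tau F_{s,\kappa,\tau}|\le C(1+\tau)^{-2}.
\]
\end{lemma}

\begin{proof}
Since there is no jump at $j$, we have $q_M(u_{j+1})=q_M(u_j)$. By Lemma \ref{le:F}, the two derivatives are therefore $q_Y(u_1)$ and $q_M(u_1)+q_M(u_j)$.

A critical point without jumps is zero, by \eqref{eq:Y}. Otherwise, the jumps divide $\Z/m$ into arcs $\{i+1,\dots,i'\}$, where $i<i'\le i+m$ are consecutive jumps. For $l$ in such an arc, $u_l$ is the image of $z_i$ under a symplectic matrix that commutes with $Y$ and $M$. Thus $q_Y(u_l)=q_Y(z_i)$ and $q_M(u_l)=q_M(z_i)$. The first estimate now follows from \eqref{eq:jump}.

Moreover, $\|u_{i'}\|=\|e^{tM}z_i\|$, where $t\ge0$ is the total coefficient of $M$ along the arc; each factor $A=Ue^M$ contributes $1$ to it. By \eqref{eq:jump} and Lemma \ref{le:energy}, we get $|q_M(u_l)|\le C(1+t)^{-2}$. The arc containing $1$ has $t\ge\tau$. So does the arc containing $j$, because it also contains $j+1$.
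\end{proof}

Fix $T_0\ge1$, depending only on $A$, such that for $t\ge T_0/2$ the map $e^{-tM}$ on $V_u\otimes\C$ and the map $e^{tM}$ on $V_s\otimes\C$ have norm at most $\frac12$. Put $T=k+T_0$.

Apply Lemma \ref{le:transport} twice: first to $\kappa\in[0,1]$ with $\tau=0$, then to $\tau\in[0,T]$ with $\kappa=1$. The function $(1+\tau)^{-2}$ is integrable on $[0,\infty)$. Together with \eqref{eq:cut}, this gives a continuous family of diffeomorphisms $\vartheta_s$ of $V^m$ such that
\begin{equation}\label{eq:vartheta}
 |F_{s,1,T}\circ\vartheta_s-F|\le C .
\end{equation}

\subsection{Permuting three copies}

The group $\mathrm{SO}(3)$ acts symplectically on $V^3=V\otimes\R^3$. It commutes with the diagonal action of $\Sp(V)$, and it contains the cyclic permutation $\sigma$. Fix $Z\in\mathfrak{so}(3)$ with $e^Z=\sigma$.

For $\theta\in[0,1]$, let $\bF_{s,\theta}$ be the function \eqref{eq:F} on $(V^3)^m=(V^m)^3$ built from
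\[
 A_i(s,1,T)\exp\bigl(\theta(\delta_i(s)-\delta_i(0))Z\bigr)\qquad\text{and}\qquad c_i(s)\sum_{r=1}^3f_i(w^r).
\]
The product of these matrices does not depend on $\theta$, so Lemma \ref{le:F} applies. Clearly $\bF_{s,0}=F_{s,1,T}^{(3)}$. For $s=0$ and $s=m$, the function $\bF_{s,\theta}$ does not depend on $\theta$.

Define linear maps $G_s$ of $(V^3)^m$ by
\[
 (G_sz)_i=e^{\gamma_i(s)Z}z_i,\qquad\gamma_i(s)=\min\bigl\{1,\max\{0,s-i+1\}\bigr\}\quad(1\le i\le m).
\]
Then $G_0=\id$ and $G_m=\sigma$. We claim that
\begin{equation}\label{eq:gauge}
 \bF_{s,0}\circ G_s=\bF_{s,1}.
\end{equation}
Indeed, $\gamma_{i-1}(s)-\gamma_i(s)=\delta_i(s)-\delta_i(0)$, where $\gamma_0=\gamma_m$. So the pair $(u_i,z_i)$ that enters the left side is the image under $e^{\gamma_iZ}$ of the pair that enters the right side. The symplectic form is invariant under this rotation. The $i$-th function is invariant if $\gamma_i\in\{0,1\}$, and otherwise it vanishes because $c_i(s)=0$.

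\begin{lemma}\label{le:triple}
At every critical point of $\bF_{s,\theta}$ we have $|\partial_\theta\bF_{s,\theta}|\le C$.
\end{lemma}

\begin{proof}
Step 1: Two passages. By Lemma \ref{le:F}, the derivative equals $q_Z(u_j)-q_Z(u_1)$. A critical point is a closed orbit of a cyclic sequence of linear maps and transitions $u_i\to z_i$. The transition at $j$ is trivial, and the linear maps commute. We can therefore regroup the sequence into the following four parts, each read from left to right:
\begin{enumerate}[label=(\alph*)]
\item the rotation $e^{-\theta Z}$;
\item $e^{Y+TM/2}$, $A_1$, transition $1$, \dots, $A_{j-1}$, transition $j-1$, $A_j$, $e^{TM/2}$;
\item the rotation $e^{\theta Z}$;
\item $e^{TM/2}$, $A_{j+1}$, transition $j+1$, \dots, $A_m$, transition $m$, $e^{TM/2}$.
\end{enumerate}
Part (b) contains no transition if $j=1$, and part (d) consists only of its two outer factors if $j=m$.

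Call (b) and (d) the passages $e=1$ and $e=2$. Let $a_e,b_e\in V^3$ be the initial and final points of passage $e$. Then
\begin{equation}\label{eq:vertices}
 a_2=e^{\theta Z}b_1,\qquad a_1=e^{-\theta Z}b_2 .
\end{equation}
All the linear maps preserve $q_Z$, so $q_Z(u_1)=q_Z(a_1)$ and $q_Z(u_j)=q_Z(a_2)$. It therefore suffices to bound $\omega(a_e^r,a_e^{r'})$ for all $e,r,r'$.

During a passage the three copies evolve independently, and each satisfies \eqref{eq:jump}. The product of the linear maps of passage $e$ has the form $D_ee^{t_eM}$. Here $T\le t_e\le T+k\le2T$, the map $D_e$ acts on each block by a scalar of modulus one, and $D_1D_2=U^ke^Y$. For each $e$ and $r$, one of two alternatives holds.
\begin{enumerate}[label=(\roman*)]
\item Copy $r$ does not jump during passage $e$, and $b_e^r=D_ee^{t_eM}a^r_e$.
\item It does jump. Its first and last jumps then give $t,t'\in[T/2,3T/2]$ with $\|e^{tM}a^r_e\|\le C$ and $\|e^{-t'M}b^r_e\|\le C$.
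\end{enumerate}
These relations, and \eqref{eq:vertices}, remain true after projection to any block.

\smallskip
Step 2: Blocks with $|\lambda|\ne1$. If $|\lambda|>1$, then by the choice of $T_0$ both alternatives give $\|a_e^r\|\le\frac12\|b^r_e\|+C$ on the block. Hence $\|a_e\|\le\frac12\|b_e\|+C$. By \eqref{eq:vertices} we have $\|a_2\|=\|b_1\|$ and $\|a_1\|=\|b_2\|$, so the components of $a_1,a_2$ in the block are bounded by $C$. If $|\lambda|<1$, exchange the roles of $a_e$ and $b_e$.

\smallskip
Step 3: Blocks with $|\lambda|=1$. Here $M=N$. Multiply the components of $b_1$ and $a_2$ by $D_1^{-1}$, and those of $b_2$ by $(D_1D_2)^{-1}$, which is $-1$ by \eqref{eq:Y}. Then (i) becomes $b^r_e=e^{t_eN}a^r_e$, alternative (ii) is unchanged, and \eqref{eq:vertices} becomes
\[
 a_2=e^{\theta Z}b_1,\qquad a_1=-e^{-\theta Z}b_2 .
\]
Let $v,\dots,N^dv$ be the chain spanning the block. To $x=\sum_{l=0}^dx_lN^{d-l}v$ we associate the polynomial
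\[
 P_x(t)=\sum_{l=0}^dT^{\,l-d/2}x_l\frac{t^l}{l!}.
\]
Then $P_{TNx}=P_x'$, so $e^{tTN}$ corresponds to translation of the variable by $t$. Since $T\ge1$, the bound $\|x\|\le C$ implies $|P_x^{(l)}(0)|\le C$ for $l\le d/2$.

After division by $C$, the polynomials associated with $a_e^r$ and $b_e^r$ therefore satisfy the hypotheses of Lemma \ref{le:poly}, with $\ell_e=t_e/T$. So their coefficients are bounded. This means that the coefficient of $N^iv$ in $a^r_e$ is at most $CT^{\,i-d/2}$ in absolute value.

\smallskip
Step 4: The symplectic products. Take two chains in $V_c\otimes\C$, starting at $v$ and $v'$, of lengths $d+1$ and $d'+1$. Since $N\in\mathfrak{sp}(V)$, the product $\omega(N^iv,N^{i'}v')$ vanishes unless $i+i'\le\min\{d,d'\}$. In that case $T^{\,i-d/2}\,T^{\,i'-d'/2}\le1$. So the components in $V_c$ contribute a bounded amount to $\omega(a^r_e,a^{r'}_e)$. The space $V_u\oplus V_s$ is $\omega$-orthogonal to $V_c$, and its contribution is bounded by Step 2.
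\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:depth}]
Lemmas \ref{le:transport} and \ref{le:triple} give a continuous family of diffeomorphisms $\Theta_s$ with
\[
 |\bF_{s,1}\circ\Theta_s-\bF_{s,0}|\le C,\qquad\Theta_0=\Theta_m=\id .
\]
Put $\widehat\vartheta_s=\vartheta_s\times\vartheta_s\times\vartheta_s$ and
\[
 \Phi_s=\widehat\vartheta_s^{\,-1}\circ G_s\circ\Theta_s\circ\widehat\vartheta_s,\qquad s\in[0,m].
\]
Then $\Phi_0=\id$. Also $\Phi_m=\sigma$, because $\widehat\vartheta_m$ commutes with $\sigma$. Write $\approx$ for equality up to a function bounded by $C$. By \eqref{eq:vartheta} and \eqref{eq:gauge},
\[
 F^{(3)}\circ\Phi_s\approx\bF_{s,0}\circ G_s\circ\Theta_s\circ\widehat\vartheta_s
 =\bF_{s,1}\circ\Theta_s\circ\widehat\vartheta_s\approx\bF_{s,0}\circ\widehat\vartheta_s\approx F^{(3)} .
\]
Lemma \ref{le:cyclic} gives $\beta(F)\le C$.
\end{proof}

\section{The proof of the Theorems}\label{sec:proofs}

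\subsection{The proof of Theorem \ref{theo3}}

The flow of $g$ preserves $B_R$ and fixes its complement pointwise. So the functions \eqref{eq:f} vanish outside $B_R$, and $|\nabla f_i(w)|=|z-u|\le2R$. The theorem follows from Proposition \ref{prop:depth}.\qed

\subsection{Remainders without compact support}

\begin{lemma}\label{le:A2}
Under \ref{A2}, there is a Hamiltonian equal to $Q$ outside a compact set that has the same periodic orbits as $H$ and coincides with $H$ near them.
\end{lemma}

\begin{proof}
Since $A$ is hyperbolic, there is a constant $\Gamma$ such that every bounded solution on $\R$ of $\dot z=X_Q(z)+e(t)$ satisfies $\sup|z|\le\Gamma\sup|e|$. This follows by summing geometric series on $V_s$ and $V_u$.

Put $h^R=\zeta(\cdot/R)h$ for $1\le R<\infty$, and $h^\infty=h$. We have $\nabla h=o(|z|)$, hence $h=o(|z|^2)$. So there is a constant $C$, independent of $R$, with
\[
 |\nabla h_t^R(z)|\le\frac{|z|}{2\Gamma}+C .
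\]
Consequently every periodic orbit of every $Q+h^R$ satisfies $\sup|z|\le2\Gamma C$. Take any finite $R>\max\{1,2\Gamma C\}$.
\end{proof}

This replacement preserves actions, local Floer homology and mean indices. In what follows, the case \ref{A2} is therefore included in the case of compact support.

\begin{lemma}\label{le:A1}
Under \ref{A1}, the gradient of $h$ is bounded, and $\beta(F_k)=o(k)$ as $k\to\infty$ through admissible values, uniformly in the field.
\end{lemma}

\begin{proof}
Since the Hessian is bounded, Taylor's formula gives
\[
 |\nabla g_t(y)|\le\frac2\epsilon\sup_{|y'-y|\le\epsilon}|g_t(y')|+C\epsilon\qquad(0<\epsilon\le1).
\]
So $\nabla g$ and $\nabla h$ are bounded, and the limit in \ref{A1} also holds with $|\nabla g_t|$ in place of $|g_t|$. The trajectory $y$ in \eqref{eq:f} stays within a fixed distance of $w$. It follows that $f_i(w)\to0$ as $|w|\to\infty$.

Put $\epsilon(R)=\max_i\sup_{|w|\ge R}|f_i(w)|$. Replacing each $f_i$ by $\zeta(\cdot/R)f_i$ changes $F_k$ by at most $kL\epsilon(R)$. For large $R$, the new functions satisfy the hypotheses of Proposition \ref{prop:depth} with radius $2R$. By \eqref{eq:stab},
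\[
 \beta(F_k)\le4C_AR^2+2kL\epsilon(R).
\]
Divide by $k$, let $k\to\infty$, and then let $R\to\infty$.
\end{proof}

\begin{lemma}\label{le:A3}
Under \ref{A3}, there is an infinite set of admissible primes along which $\beta(F_p)=o(p)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be an eigenvalue of $A$. If it is a root of unity, then $\lambda^p$ stays away from $1$ for all large primes $p$. Otherwise, $\lambda^p$ is equidistributed on the circle by Vinogradov's theorem \cite{Vi}. There are finitely many eigenvalues, so $|(A^p-I)^{-1}|$ is bounded on some infinite set of primes. We let $p\to\infty$ in this set.

Since $|\nabla f_i(w)|\le\int_{I_i}|\nabla g_t(y)|\,dt$, we have
\[
 \epsilon(R):=\max_i\sup_{|w|\ge R/4}|w|\,|\nabla f_i(w)|\longrightarrow0\qquad(R\to\infty).
\]
Fix $\delta>0$ and put $R=\delta\sqrt p$. Subtract a constant from each $f_i$ so that it vanishes at some point of the sphere of radius $R$. This does not change $\beta(F_p)$, and now $|f_i|\le C\epsilon(R)$ on the shell $R\le|w|\le2R$.

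For $\lambda\in[0,1]$, let $F_{p,\lambda}$ be built from the functions $(1-\lambda+\lambda\zeta(\cdot/R))f_i$. Their gradients are bounded by $C$ everywhere, and by $C\epsilon(R)/R$ on $\{|w|\ge R/4\}$.

We claim that, for large $p$, every critical point of $F_{p,\lambda}$ has $|w_i|<R$ for all $i$. Suppose that $|w_l|\ge R$. Since $A$ is an isometry,
\[
 \bigl||w_{i+1}|-|w_i|\bigr|\le\tfrac12|z_i-u_i|+\tfrac12|z_{i+1}-u_{i+1}| .
\]
Also, $pL\cdot C\epsilon(R)/R=o(R)$. Going around the cycle from $l$, we find inductively that $|w_i|\ge R/2$ and $|z_i-u_i|\le C\epsilon(R)/R$ for all $i$. Hence
\[
 |(A^p-I)z_l|\le\sum_i|z_i-u_i|=o(R).
\]
This contradicts $|z_l|\ge R/2$ and proves the claim.

Thus $\partial_\lambda F_{p,\lambda}=0$ at all critical points. Lemma \ref{le:transport} with $c=1$, together with \eqref{eq:stab} and Proposition \ref{prop:depth}, gives $\beta(F_p)\le4C_A\delta^2p+6$ for large $p$. Since $\delta$ is arbitrary, the lemma follows.
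\end{proof}

\subsection{The proof of Theorem \ref{theo1}}

Let $p$ range over all admissible primes in the cases \ref{A1} and \ref{A2}, and over the set of Lemma \ref{le:A3} in the case \ref{A3}. All large primes are admissible. In each case $\beta(F_p)=o(p)$. Suppose that $\Fix(\phi^p)=\Fix(\phi)$ for infinitely many of these $p$.

Assume first that $\cN(\phi;\F)\ge2$. By Lemma \ref{le:bar}, the fixed points have at least two different actions. Let $\epsilon_0>0$ be the least difference between two distinct ones. For the primes in question, distinct critical values of $F_p$ differ by at least $p\epsilon_0$. For large $p$ we also have $\cN(F_p)\ge2$, by Lemma \ref{le:persist}. Lemma \ref{le:bar} then gives $\beta(F_p)\ge p\epsilon_0$, a contradiction.

It remains to consider a homologically nontrivial twist fixed point $x$ when $\cN(\phi;\Z/2)=1$. Here the standard index argument suffices. By persistence of local Floer homology \cite{GG}, for large $p$ as above $x$ is the only homologically nontrivial fixed point of $\phi^p$. Its local Floer homology therefore equals the total Floer homology of $\phi^p$. The former is supported within distance $n$ of $p\,\hat\imath_H(x)$, where $\hat\imath$ denotes the mean index. The latter is nonzero and lies within distance $n$ of $p\,\hat\imath_\infty(H)$; see \cite{Ma,Li}. Thus
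\[
 p\,|\hat\imath_H(x)-\hat\imath_\infty(H)|\le2n,
\]
which contradicts the twist condition for large $p$.

So all but finitely many of the primes considered have $\Fix(\phi^p)\ne\Fix(\phi)$. A point of $\Fix(\phi^p)\setminus\Fix(\phi)$ is simple, because $p$ is prime.\qed

\subsection{The proof of Theorem \ref{theo2}}

By Lemma \ref{le:bar}, there are consecutive critical values $a<b$ of $F_1$ with $K^t(F_1;\Q)\ne0$ for all $t\in(a,b)$. Let $p$ be an admissible prime, and put $C_p=\beta(F_p)+1$, where the depth is taken over $\F_p$.

Let $[t,t+C_p/p]\subset(a,b)$, and suppose that $F_p$ has no critical value in $[pt,pt+C_p]$. Then the map $\HM^{pt}(F_p)\to\HM^{pt+C_p}(F_p)$ is an isomorphism. By the definition of $\beta$, it vanishes on $K^{pt}(F_p;\F_p)$. So this kernel is zero. On the other hand, Lemma \ref{le:smith} and \eqref{eq:diag} give
\[
 \dim K^{pt}(F_p;\F_p)\ge\dim K^t(F_1;\Q)>0 .
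\]
This is a contradiction.

Hence $[t,t+C_p/p]$ contains the mean action of a $p$-periodic orbit. That orbit is simple, since no fixed point has action in $(a,b)$. Under \ref{A1}, we have $C_p/p\to0$ by Lemma \ref{le:A1}. If $h$ has compact support or \ref{A2} holds, then $C_p$ is bounded by a constant $C$, by Theorem \ref{theo3} and Lemma \ref{le:A2}. The interval $(a,b)$ then contains at least $p(b-a)/C-1$ disjoint closed intervals of length $C/p$. The corresponding orbits have different actions, so they are geometrically distinct.\qed

\appendix
\section{An estimate for polynomials}\label{app}

Let $\mathcal P$ be the space of complex polynomials of degree at most $d$. Put $\nu=\lfloor d/2\rfloor+1$, so that $l<\nu$ means $l\le d/2$.

\begin{lemma}\label{le:poly}
Let $\rho\in\mathrm{SO}(3)$ and $\ell_1,\ell_2\in[1,2]$. Let $a_1,a_2,b_1,b_2\in\mathcal P^3$ satisfy
\[
 a_2=\rho b_1,\qquad a_1=-\rho^{-1}b_2 .
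\]
Assume that for each $e\in\{1,2\}$ and $r\in\{1,2,3\}$ one of the following holds:
\begin{enumerate}[label=\rm(\roman*)]
\item $b^r_e=a^r_e(\cdot+\ell_e)$;
\item there are $t,t'\in[\frac12,\frac32]$ such that $|(a^r_e)^{(l)}(t)|\le1$ and $|(b^r_e)^{(l)}(-t')|\le1$ for all $l<\nu$.
\end{enumerate}
Then all coefficients of the $a_e^r$ and $b_e^r$ are bounded by a constant that depends only on $d$.
\end{lemma}

\begin{proof}
Fix which alternative holds for each $(e,r)$; there are finitely many choices. Consider the linear map that sends $(a_1,a_2,b_1,b_2)\in\mathcal P^{12}$ to the list consisting of $a_2-\rho b_1$, of $a_1+\rho^{-1}b_2$, of the differences of the two sides in (i), and of the derivatives in (ii). It depends continuously on $\rho$, on the $\ell_e$ and on the times in (ii), and these range over a compact set. So it suffices to prove that this map is always injective. Take an element of its kernel.

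For $P\in\mathcal P$ put
\[
 \mathcal G(P)=\operatorname{Re}\sum_{i=0}^{\nu-1}(-1)^iP^{(\nu-1-i)}(0)\,\overline{P^{(\nu+i)}(0)} .
\]
The derivative of this sum under translation telescopes. Since $P^{(2\nu)}=0$, we obtain
\[
 \frac d{dt}\,\mathcal G\bigl(P(\cdot+t)\bigr)=|P^{(\nu)}(t)|^2 .
\]
Moreover, $\mathcal G(P)=0$ if the derivatives of $P$ of order less than $\nu$ vanish at $0$. Writing $a=a^r_e$ and $b=b^r_e$, we get
\[
 \mathcal G(b)-\mathcal G(a)=
 \begin{cases}
  \displaystyle\int_0^{\ell_e}|a^{(\nu)}|^2&\text{in case (i)},\\[10pt]
  \displaystyle\int_0^{t}|a^{(\nu)}|^2+\int_{-t'}^0|b^{(\nu)}|^2&\text{in case (ii)}.
 \end{cases}
\]
The quadratic form $\sum_r\mathcal G(P^r)$ on $\mathcal P^3$ is invariant under $\mathrm O(3)$. So the left sides add up to zero when summed over all $(e,r)$. Hence every integral vanishes, and all twelve polynomials have degree less than $\nu$.

In case (ii), each of $a$ and $b$ has a zero of order $\nu$, so $a=b=0$. Thus (i) holds for every $(e,r)$. Combining the relations, we obtain $a_1=-a_1(\cdot+\ell_1+\ell_2)$. Comparing leading coefficients gives $a_1=0$, and then $b_1=a_2=b_2=0$.
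\end{proof}

\end{document}
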